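# A Gram–Schmidt proof of the inverse spectral theorem for unbounded complex Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved that proper Jacobi matrices with positive off-diagonal and complex diagonal entries are in bijection with a class of completely determinate $2\times2$ matrix measures. We give a short, self-contained proof of the full theorem. The inverse map is written down explicitly by orthonormalising two sequences of monomials. The proof uses no coefficient stripping, Borg–Marchenko theorem, functional model, or result on the matrix moment problem.

## 1. The theorem

Inner products are linear in the second argument. The standard bases of $\ell^2=\ell^2(\mathbb N_0)$ and $\mathbb C^2$ are $(\delta_n)$ and $(e_0,e_1)$. A bar always denotes complex conjugation. The definitions below are those of [ELY].

**Jacobi matrices.** A *Jacobi matrix* is a tridiagonal matrix $J=(J_{mn})_{m,n\ge0}$ with
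$$J_{n+1,n}=J_{n,n+1}=a_n>0,\qquad J_{nn}=b_n\in\mathbb C .$$
The entries need not be bounded. As an operator, $J$ acts on the maximal domain $\{u\in\ell^2:Ju\in\ell^2\}$. Let $J_{\min}$ be the closure of its restriction to finitely supported sequences. Following Beckermann [B], we call $J$ *proper* if $J=J_{\min}$.

**Spectral data.** Let $\nu$ be a probability measure on $[0,\infty)$, and let $\psi\in L^\infty(\nu)$ satisfy $|\psi|\le1$ and $\psi(0)=0$. Let $\nu_e$ be the even measure on $\mathbb R$ whose image under $x\mapsto|x|$ is $\nu$, and let $\psi_o$ be the odd extension of $\psi$. The pair $(\nu,\psi)$ is encoded by the positive matrix measure
$$d\mu=\begin{pmatrix}1&\psi_o\\ \overline{\psi_o}&1\end{pmatrix}d\nu_e. \tag{1}$$
We call measures of this form *admissible*. An admissible $\mu$ is the *spectral data* of $J$ if, for all bounded Borel functions $\varphi$,
$$\langle\delta_0,\varphi(|J|)\delta_0\rangle=\int\varphi\,d\nu,\qquad
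\langle\delta_0,J\varphi(|J|)\delta_0\rangle=\int s\,\varphi(s)\psi(s)\,d\nu(s), \tag{2}$$
where $|J|=\sqrt{J^*J}$.

**Complete determinacy.** A positive $2\times2$ matrix measure $\mu$ with finite moments defines the form
$$\langle h,r\rangle_\mu=\int h(x)^*\,d\mu(x)\,r(x)$$
on the space $\mathcal P$ of $\mathbb C^2$-valued polynomials. Such a measure is *non-degenerate* if this form is positive definite. Looking at columns, this is the same as requiring $\int P^*d\mu\,P\ne0$ for every nonzero matrix polynomial $P$.

For non-degenerate $\mu$, take orthonormal matrix polynomials $P_n$ with $\deg P_n=n$. The associated *block Jacobi matrix* has blocks $\int xP_m^*\,d\mu\,P_n$ and acts on finitely supported sequences. The measure is *completely determinate* if this operator has deficiency indices $(0,0)$, that is, if it is essentially self-adjoint. The choice of the $P_n$ is irrelevant, because every choice gives the matrix of multiplication by $x$ on $\mathcal P$ in an orthonormal basis of $\mathcal P$.

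**Theorem.** *Every proper Jacobi matrix $J$ has unique spectral data $\mu_J$. The map $J\mapsto\mu_J$ is a bijection from the proper Jacobi matrices onto the completely determinate admissible measures.*

*The inverse map $\mu\mapsto J^\mu$ is as follows. Apply the Gram–Schmidt process for $\langle\cdot,\cdot\rangle_\mu$ separately to the sequences*
$$(f_n)_{n\ge0}=\binom10,\binom0x,\binom{x^2}0,\binom0{x^3},\dots,\qquad
(g_n)_{n\ge0}=\binom01,\binom x0,\binom0{x^2},\binom{x^3}0,\dots$$
*to obtain orthonormal sequences $(p_n)$ and $(q_n)$. Then*
$$J^\mu_{mn}=\langle p_m,xq_n\rangle_\mu. \tag{3}$$

As usual, Gram–Schmidt is normalised by positive leading coefficients. Thus $(p_n)$ is the unique orthonormal sequence with $p_n\in\kappa_nf_n+\operatorname{span}(f_0,\dots,f_{n-1})$ for some $\kappa_n>0$.

## 2. Earlier proofs and what is new

For bounded $J$, the bijection is due to Pushnitski and Štampach [PS1], who introduced the spectral data and the use of the self-adjoint operator $\left(\begin{smallmatrix}0&J\\J^*&0\end{smallmatrix}\right)$. They gave a shorter proof in [PS2], again for bounded $J$. That paper develops a functional model for anti-linear operators and scalar "anti-orthogonal" polynomials. Huhtanen and Perämäki [HP1, HP2] had earlier obtained complex Jacobi matrices by orthogonalisation in the anti-linear setting, through a correspondence that is not injective.

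The first paragraph of the Theorem is due to Eichinger, Lukić and Young [ELY, Theorems 1.1 and 1.4]. To my knowledge, theirs is the only previous proof for unbounded $J$.

The contribution here is a simpler proof. It rests on one observation: the sequences $(f_n)$ and $(g_n)$ are orthogonal to each other and are exchanged by a conjugation. Consequently, a single orthonormal basis produces both the matrix $J^\mu$ and the block Jacobi matrix that defines complete determinacy. The conditions "$\mu$ is completely determinate" and "$J^\mu$ is proper" then become the same statement about the same operator.

| Task | In [ELY] | Here |
|---|---|---|
| Spectral data and their link to the block matrix | Intertwining lemma, $L^1$–$L^\infty$ duality, computation of two Weyl matrices | Two symmetries and Radon–Nikodym |
| Non-degeneracy | A lemma on the support and two quoted lemmas | Triangularity |
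| Injectivity | A local Borg–Marchenko theorem, proved by asymptotics and coefficient stripping | Uniqueness in Gram–Schmidt |
| Form of the blocks | Symmetry of stripped Weyl matrices and an inductive choice of unitaries | Formula (3) |
| Recovering $\mu$ | Comparison of moments and Krein's determinacy theorem | One resolvent identity |

Compared with [PS2], the proof needs no boundedness, model operator, duality argument, or density of polynomials.

Several ingredients are borrowed. The doubled operator comes from [PS1], and the fact that its symmetries force the form (1) is noted in [PS3, §2.1]. The use of a conjugation to obtain a symmetric tridiagonal matrix follows [HP2, PS2]. Indeed, the components of $p_n$ are the even and odd parts of the anti-orthogonal polynomials of [PS2]. Step 4 below is a standard argument from the scalar moment problem; see [S].

No result from these papers is assumed. The proof uses only basic facts about adjoints, the spectral theorem, the Radon–Nikodym theorem, and the fact that a finite complex measure on $\mathbb R$ is determined by its Stieltjes transform on $\mathbb C\setminus\mathbb R$.

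## 3. Proof of the Theorem

In $H=\ell^2\oplus\ell^2$ put $u_n=\delta_n\oplus0$ and $v_n=0\oplus\delta_n$, and let $\mathcal D$ be the linear span of these vectors. Write $\xi_0=u_0$ and $\xi_1=v_0$. For any Jacobi matrix $J$, define $S=S_J:\mathcal D\to\mathcal D$ by
$$Sv_n=\sum_mJ_{mn}u_m,\qquad Su_n=\sum_m\overline{J_{mn}}\,v_m. \tag{4}$$

### Step 1. From matrices to measures

**Lemma 1.** *The operator $S$ is symmetric, and it is essentially self-adjoint if and only if $J$ is proper. In that case let $T$ be its closure and $E$ the spectral resolution of $T$. Then $J$ has unique spectral data, namely*
$$(\mu_J)_{ij}(\Delta)=\langle\xi_i,E(\Delta)\xi_j\rangle,\qquad i,j\in\{0,1\}. \tag{5}$$

*Proof.* Let $\bar J$ be the Jacobi matrix with conjugated entries. Testing against the vectors $\delta_n$ gives $(J_{\min})^*=\bar J$ and $(\bar J_{\min})^*=J$. Hence the closure and the adjoint of $S$ are, respectively,
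$$\begin{pmatrix}0&J_{\min}\\ \bar J_{\min}&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&J\\ \bar J&0\end{pmatrix}.$$
By complex conjugation, $J$ is proper if and only if $\bar J$ is. This proves the first assertion.

Now let $J$ be proper. Then $J^*=\bar J$, so
$$T=\begin{pmatrix}0&J\\J^*&0\end{pmatrix},\qquad T^2=JJ^*\oplus J^*J.$$
Let $\mu$ be the measure on the right of (5). We use two symmetries.

- The unitary $u\oplus v\mapsto u\oplus(-v)$ anticommutes with $T$, so it transforms $E(\Delta)$ into $E(-\Delta)$. It fixes $\xi_0$ and negates $\xi_1$. Hence $\mu_{00}$ and $\mu_{11}$ are even, and $\mu_{01}$ is odd.
- The antiunitary involution $K(u\oplus v)=\bar v\oplus\bar u$ commutes with $T$, hence with each $E(\Delta)$. It exchanges $\xi_0$ and $\xi_1$. Hence $\mu_{00}=\mu_{11}$.

Call this common even probability measure $\nu_e$. By Cauchy–Schwarz, $|\mu_{01}(\Delta)|\le\nu_e(\Delta)$ for every Borel set $\Delta$. So $d\mu_{01}=\rho\,d\nu_e$ with $|\rho|\le1$. Since $\mu_{01}$ is odd, we may replace $\rho$ by its odd part $\psi_o$. As $\mu_{10}=\overline{\mu_{01}}$, the measure $\mu$ is admissible.

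For bounded Borel $\varphi$, the formula for $T^2$ gives $\varphi(|T|)\xi_1=0\oplus\varphi(|J|)\delta_0$. This vector lies in the domain of $T$ because $\xi_1$ does. Therefore
$$\begin{aligned}
\langle\delta_0,\varphi(|J|)\delta_0\rangle&=\langle\xi_1,\varphi(|T|)\xi_1\rangle=\int\varphi(|x|)\,d\nu_e(x),\\
\langle\delta_0,J\varphi(|J|)\delta_0\rangle&=\langle\xi_0,T\varphi(|T|)\xi_1\rangle=\int x\,\varphi(|x|)\psi_o(x)\,d\nu_e(x).
\end{aligned}$$
Both integrands are even, so these are the identities (2). Finally, (2) determines the measures $\nu$ and $s\psi\,d\nu$. Together with $\psi(0)=0$, this determines $\psi$ in $L^\infty(\nu)$. ∎

### Step 2. From measures to matrices

**Lemma 2.** *Let $\mu$ be admissible and non-degenerate. Then (3) defines a Jacobi matrix $J^\mu$. The linear map $U:\mathcal D\to\mathcal P$ given by $Uu_n=p_n$ and $Uv_n=q_n$ is an isometric bijection, and*
$$U\xi_j=e_j,\qquad US_{J^\mu}=xU. \tag{6}$$
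*Moreover, $\mu$ is completely determinate if and only if $J^\mu$ is proper.*

*Proof.* In components,
$$\langle h,r\rangle_\mu=\int\Big(\overline{h_0}\,r_0+\overline{h_1}\,r_1+\psi_o\,\overline{h_0}\,r_1+\overline{\psi_o}\;\overline{h_1}\,r_0\Big)\,d\nu_e. \tag{7}$$
The $f_n$ and $g_n$ together form a basis of $\mathcal P$, and they have three properties.

**(a)** $xg_n=f_{n+1}$ and $xf_n=g_{n+1}$.

**(b)** $\langle f_m,g_n\rangle_\mu=0$ for all $m,n$. Indeed, the components of $f_m$ have parities (even, odd), and those of $g_n$ have parities (odd, even). So every term in the integrand of (7) is odd.

**(c)** The anti-linear involution $C(h_0,h_1)=(\overline{h_1},\overline{h_0})$ commutes with multiplication by $x$ and exchanges $f_n$ with $g_n$. By (7), it satisfies $\langle Ch,Cr\rangle_\mu=\langle r,h\rangle_\mu$.

By (b), the $p_n$ and $q_n$ together form an orthonormal basis of $\mathcal P$, so $U$ is an isometric bijection. Also $p_0=e_0$ and $q_0=e_1$, since $\nu_e(\mathbb R)=1$.

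By (c) and the uniqueness in Gram–Schmidt, $Cp_n=q_n$. Writing $J=J^\mu$, we obtain
$$J_{mn}=\langle p_m,xq_n\rangle_\mu=\langle C(xq_n),Cp_m\rangle_\mu=\langle xp_n,q_m\rangle_\mu=J_{nm}.$$
By (a), $xq_n$ is a linear combination of $f_0,\dots,f_{n+1}$ whose last coefficient is positive. It is therefore such a combination of $p_0,\dots,p_{n+1}$. Thus $J_{mn}=0$ for $m>n+1$, and $J_{n+1,n}>0$. Being symmetric, $J$ is a Jacobi matrix.

The expansion of $xq_n$ and its image under $C$ read
$$xq_n=\sum_mJ_{mn}p_m,\qquad xp_n=\sum_m\overline{J_{mn}}\,q_m.$$
Comparison with (4) gives (6).

Finally, the matrix polynomials $P_n$ with columns $p_n,q_n$ are orthonormal and have degree $n$. By (6), their block Jacobi matrix is $S_J$, written in the basis $u_0,v_0,u_1,v_1,\dots$. The last assertion now follows from Lemma 1. ∎

It remains to check that the two constructions are mutually inverse.

### Step 3. If $J$ is proper, then $\mu=\mu_J$ is completely determinate and $J^\mu=J$

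Since $T\mathcal D\subset\mathcal D$, the vectors $\xi_j$ lie in the domain of every power of $T$. By (5) and the spectral theorem, $\mu$ has finite moments and
$$\langle T^k\xi_i,T^l\xi_j\rangle=\int x^{k+l}\,d\mu_{ij}=\langle x^ke_i,x^le_j\rangle_\mu .$$
So the linear map $W:\mathcal P\to\mathcal D$ defined by $W(x^ke_j)=T^k\xi_j$ preserves the forms, and $W(xh)=TWh$. By (a), (4) and induction,
$$\begin{aligned}
Wf_n&\in a_0\cdots a_{n-1}\,u_n+\operatorname{span}(u_0,\dots,u_{n-1}),\\
Wg_n&\in a_0\cdots a_{n-1}\,v_n+\operatorname{span}(v_0,\dots,v_{n-1}).
\end{aligned}$$
Hence $W$ is injective, and so $\mu$ is non-degenerate.

Because every $a_k$ is positive, the same formulas show that Gram–Schmidt turns $(Wf_n)$ into $(u_n)$ and $(Wg_n)$ into $(v_n)$. As $W$ is isometric, $Wp_n=u_n$ and $Wq_n=v_n$. Therefore
$$J^\mu_{mn}=\langle p_m,xq_n\rangle_\mu=\langle u_m,Tv_n\rangle=J_{mn}.$$
In particular $J^\mu$ is proper, so $\mu$ is completely determinate by Lemma 2.

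### Step 4. If $\mu$ is admissible and completely determinate, then $J=J^\mu$ is proper and $\mu_J=\mu$

By Lemma 2, $J$ is proper. Let $T$ be the self-adjoint closure of $S=S_J$, and extend $U$ by continuity to an isometry from $H$ into $L^2(\mu)$.

Fix $z\in\mathbb C\setminus\mathbb R$. By (6), the identity
$$U(T-z)^{-1}=(x-z)^{-1}U$$
holds on $(S-z)\mathcal D$. This subspace is dense in $H$, because $S$ is essentially self-adjoint. Both sides are bounded operators, so the identity holds on $H$. Hence
$$\int\frac{d(\mu_J)_{ij}(x)}{x-z}=\langle\xi_i,(T-z)^{-1}\xi_j\rangle=\langle e_i,(x-z)^{-1}e_j\rangle_\mu=\int\frac{d\mu_{ij}(x)}{x-z}.$$
The Stieltjes transforms agree, so $\mu_J=\mu$. This completes the proof of the Theorem. ∎

## 4. Two by-products

Nothing in this section is needed for the Theorem.

### The range described without block matrices

A positive matrix measure with finite moments is *determinate* if no other such measure has the same moments. The next statement can also be assembled from Krein's theorem, [ELY, Remark 1.3] and [PS1, Lemma 6.1]. We prove it directly.

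**Corollary 1.** *An admissible measure with finite moments is completely determinate if and only if it is determinate and $\nu$ has infinite support.*

*Proof.* We first show that non-degeneracy is equivalent to infinite support. If the support is finite, a nonzero polynomial vanishing on $\operatorname{supp}\nu_e$ has norm zero.

Suppose the support is infinite. By (b), it suffices to consider $h\ne0$ in the span of the $f_n$ or in the span of the $g_n$. One component of $h$ is even and the other is odd, so their degrees differ. Thus $|h_0|^2-|h_1|^2$ is a nonzero polynomial on $\mathbb R$, and (7) gives
$$\langle h,h\rangle_\mu\ge\int(|h_0|-|h_1|)^2\,d\nu_e>0.$$

Now let $\mu$ be non-degenerate, and put $J=J^\mu$ and $S=S_J$. Suppose $\mu$ is completely determinate and $\mu'$ has the same moments. Then $U$ is also an isometry into $L^2(\mu')$, and the argument of Step 4 gives $\mu'=\mu_J=\mu$.

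Conversely, suppose $\mu$ is determinate. A densely defined symmetric operator that commutes with a conjugation has equal deficiency indices (von Neumann's theorem [RS, Theorem X.3]). Since $S$ commutes with $K$, it therefore suffices to show that $S$ has at most one self-adjoint extension.

Let $E'$ be the spectral resolution of such an extension. By (6), the matrix measure $\langle\xi_i,E'(\cdot)\xi_j\rangle$ has the same moments as $\mu$, so it equals $\mu$. Consequently
$$\langle S^k\xi_i,E'(\Delta)S^l\xi_j\rangle=\int_\Delta x^{k+l}\,d\mu_{ij}.$$
The vectors $S^k\xi_i=U^{-1}(x^ke_i)$ span $\mathcal D$, so this determines $E'$. ∎

The bounded theorem of [PS1] also follows. If $\nu$ has infinite support in $[0,L]$, then $\mu$ is non-degenerate and (6) gives $\|S_{J^\mu}\|\le L$. So $J^\mu$ is bounded, hence proper. Conversely, a bounded $J$ has compactly supported $\nu$ by (2).

### The local Borg–Marchenko theorem

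For proper $J$, let $\mathcal R_J(z)=\int(x-z)^{-1}d\mu_J(x)$. The following is [ELY, Theorem 1.6], in the equivalent form in which it is proved there. It is the tool used in that paper for injectivity.

**Corollary 2.** *Let $J,\tilde J$ be proper and let $N\ge2$. The following are equivalent.*

1. *$a_n=\tilde a_n$ and $b_n=\tilde b_n$ for $n\le N-2$.*
2. *$\mathcal R_J(z)-\mathcal R_{\tilde J}(z)=O(|z|^{-2N})$ as $z\to\infty$ in every sector $\varepsilon\le\arg z\le\pi-\varepsilon$ with $\varepsilon>0$.*
3. *The same estimate holds along one sequence tending to infinity in one such sector.*

*Proof.* Let $m_k=\int x^k\,d\mu_J$. In each sector, the finite geometric series for $(x-z)^{-1}$ gives
$$\mathcal R_J(z)=-\sum_{k=0}^{2N-2}m_kz^{-k-1}+O(|z|^{-2N}).$$
So conditions 2 and 3 each say that the moments $m_0,\dots,m_{2N-2}$ of the two measures agree.

These moments determine the inner product on polynomials of degree at most $N-1$, hence $p_n$ and $q_n$ for $n\le N-1$. By (3), they determine $a_n$ and $b_n$ for $n\le N-2$. Conversely, by (4), those coefficients determine $T^k\xi_j$ for $k\le N-1$. They therefore determine $(m_{k+l})_{ij}=\langle T^k\xi_i,T^l\xi_j\rangle$ for $k,l\le N-1$. ∎

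## References

[B] B. Beckermann, *Complex Jacobi matrices*, J. Comput. Appl. Math. 127 (2001), 17–65.

[ELY] B. Eichinger, M. Lukić and G. Young, *A Weyl matrix perspective on unbounded non-self-adjoint Jacobi matrices*, arXiv:2503.03086.

[HP1] M. Huhtanen and A. Perämäki, *Orthogonal polynomials of the $\mathbb R$-linear generalized minimal residual method*, arXiv:1111.5167.

[HP2] M. Huhtanen and A. Perämäki, *Function theory of antilinear operators*, arXiv:1212.0360.

[PS1] A. Pushnitski and F. Štampach, *An inverse spectral problem for non-self-adjoint Jacobi matrices*, arXiv:2305.19608.

[PS2] A. Pushnitski and F. Štampach, *A functional model and tridiagonalisation for symmetric anti-linear operators*, J. Operator Theory 95, no. 1, 275–302; arXiv:2402.01237.

[PS3] A. Pushnitski and F. Štampach, *The Borg–Marchenko uniqueness theorem for complex potentials*, arXiv:2503.03248.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.

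[S] B. Simon, *The classical moment problem as a self-adjoint finite difference operator*, Adv. Math. 137 (1998), 82–203.
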